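\documentclass[10pt, oneside]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{AN ELEMENTARY PROOF OF THE DIMENSION FORMULA\\ FOR LU(3,q) CODES WITH q EVEN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\small
\textsc{ABSTRACT:}
For $q$ a power of 2, O. Arslan found the dimension of the LDPC codes $LU(3,q)$. That proof relies on the Sastry--Sin formula for the 2-rank of the symplectic generalized quadrangle and on a basis theorem of Chandler, Sin and Xiang. We give a short, self-contained proof which needs neither result, and which yields the Sastry--Sin formula as well. It uses only linear algebra, polynomials, and a count of closed walks in a graph with two vertices.\\

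\normalsize
\begin{center}
\textsc{1. Introduction}
\end{center}

For a prime power $q$, let $H(3,q)$ be the binary matrix with rows indexed by triples $(a,b,c)\in\mathbb{F}_q^3$ and columns by triples $[x,y,z]\in\mathbb{F}_q^3$, having a 1 exactly where $y=ax+b$ and $z=ay+c$. The $LU(3,q)$ codes of [4] are the null spaces over $\mathbb{F}_2$ of this matrix and of its transpose.

Let $V=\mathbb{F}_q^4$, with coordinates $X_0,\ldots,X_3$ and the alternating form
$$(u,v)=u_0v_3-u_3v_0+u_1v_2-u_2v_1 .$$
The symplectic generalized quadrangle has as its \textit{points} the set $P$ of 1-dimensional subspaces of $V$, and as its \textit{lines} the set $L$ of 2-dimensional subspaces on which the form vanishes. Each line has $q+1$ points and each point is on $q+1$ lines. Let $p_0$ be the point $(1:0:0:0)$ and $\ell_0$ the line $X_2=X_3=0$. Write $P_1$ for the set of points not collinear with $p_0$, which are those with $X_3\neq0$, and $L_1$ for the set of lines disjoint from $\ell_0$. The point-by-line incidence matrices are denoted by $M(P,L)$ and $M(P_1,L_1)$. Up to the order of rows and columns, the second one is $H(3,q)$ [7, appendix]; for even $q$ we will see this again in 3.1.

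For odd $q$, the 2-rank of $M(P,L)$ was found in [2] and that of $M(P_1,L_1)$ in [7]. A simpler proof of the latter result is given in [6], by a character argument which requires $q\neq0$ in the coefficient field. For even $q$, Sastry and Sin [5] obtained the 2-rank of $M(P,L)$ from the extensions of simple $Sp(4,q)$-modules. Chandler, Sin and Xiang [3] reproved their formula by constructing a basis of the column space. Arslan [1] combined the formula, the basis, and the grids of lines in the quadrangle to prove the following theorem, which had been suggested in [7].

\begin{thm}
If $q=2^t$ with $t\geq1$, then $M(P_1,L_1)$ has 2-rank
$$1+\left(\frac{1+\sqrt{17}}{2}\right)^{2t}+\left(\frac{1-\sqrt{17}}{2}\right)^{2t}-2^{t+1}.$$
\end{thm}

Subtracting from the length $q^3$ gives the dimension of the codes.

\begin{cor}
If $q=2^t$, then both $LU(3,q)$ codes have dimension
$$2^{3t}+2^{t+1}-1-\left(\frac{1+\sqrt{17}}{2}\right)^{2t}-\left(\frac{1-\sqrt{17}}{2}\right)^{2t}.$$
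\end{cor}

Our purpose is to prove Theorem 1 without quoting any of these results. From now on $q=2^t$ and $k=\mathbb{F}_q$. We compute ranks over $k$, since extending the field does not change them. A product of subspaces of a $k$-algebra means the span of the products of their elements. For a $k$-valued function $f$ we put $f^{(s)}=f^{2^s}$, and we use the same notation for spaces of functions. Since $f^q=f$, the index $s$ is read modulo $t$. Note that $f^{q-1}=\prod_s f^{(s)}$.

Let
$$T=\begin{pmatrix}5&1\\4&4\end{pmatrix},\qquad \tau=\tr T^t,$$
with the rows and columns of $T$ indexed by $0,1$. The eigenvalues of $T$ are $(9\pm\sqrt{17})/2=\big((1\pm\sqrt{17})/2\big)^2$, so Theorem 1 says that $\rank M(P_1,L_1)=1+\tau-2q$.

The next lemma is due to Sin and Xiang [7, section II]. We give their argument in matrix form.

\begin{lem}
$\rank M(P_1,L_1)+2q\leq\rank M(P,L)$.
\end{lem}

\begin{proof}
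Let $p_1,\ldots,p_q$ be the other points of $\ell_0$, and choose a line $m_i\neq\ell_0$ through each $p_i$. Let $n_1,\ldots,n_q$ be the other lines through $p_0$, and choose a point $r_i\neq p_0$ on each $n_i$. The submatrix of $M(P,L)$ with rows $\{p_i\},P_1,\{r_i\}$ and columns $\{m_i\},L_1,\{n_i\}$ is
$$\begin{pmatrix}I_q&0&0\\ \ast&M(P_1,L_1)&0\\ \ast&\ast&I_q\end{pmatrix}.\qedhere$$
\end{proof}

In section 2 we show that $\rank M(P,L)\leq1+\tau$, and in section 3 that $\rank M(P_1,L_1)\geq1+\tau-2q$. Lemma 3 then forces equality in both. The matrix $T$, and the method of working with binary digits and carries, come from [3]. Section 2 is a direct proof of an inequality known from [5] and [3]. The new step is section 3, which bounds the rank of the smaller matrix from below without passing through the larger one.

\begin{center}
\textsc{2. The Products Of Forms}
\end{center}

In this section polynomials are regarded as functions on $V$. Let $E$ be the space of linear forms, and let $Q$ be the space of quadratic forms in which $X_0X_3$ and $X_1X_2$ have the same coefficient. Then $Q$ contains $E^{(1)}=\langle X_0^2,\ldots,X_3^2\rangle$, and
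\begin{equation}\label{dims}
\dim Q/E^{(1)}\leq5,\qquad \dim EQ/EE^{(1)}\leq4 .
\end{equation}
Indeed, $Q$ is spanned by $E^{(1)}$ together with $X_0X_1$, $X_0X_2$, $X_1X_3$, $X_2X_3$ and $X_0X_3+X_1X_2$, and every cubic monomial other than the four square free ones lies in $EE^{(1)}$.

\begin{lem}
$\rank M(P,L)\leq1+\tau$.
\end{lem}

\begin{proof}
For $I\subseteq\mathbb{Z}/t\mathbb{Z}$ define
$$Y_I=\prod_{s\,:\,s\in I}E^{(s)}\prod_{s\,:\,s+1\notin I}Q^{(s)},\qquad\text{and let}\quad Y=\sum_IY_I .$$
A line with basis $u,v$ is its own orthogonal space, so it is the common kernel of $A=(u,\cdot)$ and $B=(v,\cdot)$. The coefficients of $X_0X_3$ and $X_1X_2$ in $AB$ add up to $(u,v)=0$, so $AB\in Q$. The characteristic function of the line, as a subset of $V$, is
$$1+A^{q-1}+B^{q-1}+(AB)^{q-1}.$$
The two middle terms lie in $Y_{\mathbb{Z}/t\mathbb{Z}}$ and the last lies in $Y_\emptyset$. It is therefore enough to show that $\dim Y\leq\tau$.

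Fix $I$, and let $\epsilon_s$ be 1 for $s\in I$ and 0 otherwise. Collecting the factors with the same $s$ gives $Y_I=\prod_sZ_s^{(s)}$, where $Z_s$ and a subspace $Z_s'$ are as follows.
$$\begin{array}{c|cccc}
(\epsilon_s,\epsilon_{s+1})&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
Z_s&Q&k&EQ&E\\
Z_s'&E^{(1)}&0&EE^{(1)}&0
\end{array}$$
By (\ref{dims}), $\dim Z_s/Z_s'\leq T_{\epsilon_s\epsilon_{s+1}}$. If $s+1\notin I$, then replacing $Z_s$ by $Z_s'$ replaces the factor $Q^{(s)}$ by $E^{(s+1)}$, and so turns $Y_I$ into $Y_{I\cup\{s+1\}}$. If $s+1\in I$, then $Z_s'=0$. Hence, modulo the sum of the $Y_J$ with $|J|>|I|$, the space $Y_I$ is spanned by at most $\prod_sT_{\epsilon_s\epsilon_{s+1}}$ elements. Adding the spaces $Y_I$ in order of decreasing $|I|$, we get
$$\dim Y\leq\sum_{\epsilon\in\{0,1\}^t}\ \prod_sT_{\epsilon_s\epsilon_{s+1}}=\tr T^t.\qedhere$$
\end{proof}

\begin{center}
\textsc{3. The Leading Forms}
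\end{center}

3.1. \textbf{Discarding the carries:}\\

We give the point $(c+ab:b:a:1)$ of $P_1$ the coordinates $(a,b,c)$. A 2-dimensional subspace meeting $\ell_0$ trivially has unique equations of the form $X_1=xX_2+yX_3$, $X_0=y'X_2+zX_3$. It is spanned by $(y',x,1,0)$ and $(z,y,0,1)$, so it is a line exactly when $y'=y$. We call this line $[x,y,z]$. It contains the point $(a,b,c)$ if and only if $y=ax+b$ and $z=ay+(c+ab)$, which are the equations of $H(3,q)$ with $c+ab$ in place of $c$. Equivalently,
\begin{equation}\label{inc}
y=b+ax,\qquad z=c+a^2x .
\end{equation}
This is the known presentation of $H(3,q)$ by a Wenger graph; compare [6].

Let $C$ be the column space of $M(P_1,L_1)$ over $k$, viewed as a space of functions of $(a,b,c)$. Write $a_s,b_s,c_s,x_s$ for $a^{(s)},b^{(s)},c^{(s)},x^{(s)}$. The monomials in $a,b,c,x$ with exponents less than $q$ form a basis of the functions on $k^4$. By binary expansion of the exponents, they are the square free monomials in the symbols $a_s,b_s,c_s,x_s$. Assign the degrees
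$$\deg a_s=\deg x_s=1,\qquad \deg b_s=\deg c_s=2 .$$
Any other monomial in these symbols is brought to square free form by \textit{carries} $a_s^2\to a_{s+1}$, $b_s^2\to b_{s+1}$, $c_s^2\to c_{s+1}$, $x_s^2\to x_{s+1}$. Every carry lowers the degree.

Let $R$ be the polynomial ring over $k$ in the $3t$ symbols $a_s,b_s,c_s$, modulo their squares. The \textit{leading form} of a nonzero function on $P_1$ is the part of highest degree in its square free expansion, regarded as an element of $R$. Let $\overline{C}\subseteq R$ be the span of the leading forms of the nonzero elements of $C$. If $C_n$ is the space of elements of $C$ of degree at most $n$, then the degree $n$ part of $\overline{C}$ is isomorphic to $C_n/C_{n-1}$. Thus
$$\dim\overline{C}=\dim C=\rank M(P_1,L_1).$$
In $R$ we define $d_s=a_sc_s+a_{s+1}b_s$ and
$$K_s=\langle\,1,\ b_s,\ c_s,\ b_sc_s,\ a_s,\ a_{s+1},\ d_s\,\rangle,\qquad U=K_0K_1\cdots K_{t-1}.$$

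\begin{lem}
$U\subseteq\overline{C}$.
\end{lem}

\begin{proof}
By (\ref{inc}), the lines with a fixed $x$ are the fibres of the map $(a,b,c)\mapsto(b+ax,\,c+a^2x)$. So $C$ contains every polynomial in these two functions. In particular, for every $x\in k$ it contains $F=\prod_sF_s$, where each $F_s$ is any one of
$$1,\qquad b_s+a_sx_s,\qquad c_s+a_{s+1}x_s,\qquad (b_s+a_sx_s)(c_s+a_{s+1}x_s).$$
The square free expansion of $F$ is a polynomial in $x$ of degree less than $q$, all of whose $q$ values lie in $C$. By interpolation, its coefficients lie in $C$.

For each $s$ let $h_s$ be one of the seven generators of $K_s$. We can choose $F_s$ and $i_s\in\{0,1\}$ so that $h_s$ is the coefficient of $x_s^{i_s}$ in $F_s$. Before any carry is made, $F$ is homogeneous and the symbol $x_s$ occurs only in $F_s$. Since carries lower the degree, the coefficient of $\prod_sx_s^{i_s}$ in the square free expansion of $F$ consists of the square free terms of $\prod_sh_s$, plus terms of degree less than $\sum_s\deg h_s$. Hence the product $\prod_sh_s$, computed in $R$, is either zero or the leading form of an element of $C$.
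\end{proof}

3.2. \textbf{The closed walks:}\\

Consider the directed graph on the vertices 0 and 1 with one edge for each label in the table below. Its adjacency matrix is $T$.
$$\begin{array}{c|l}
\text{edges}&\text{labels}\\ \hline
0\to0&a,\ b,\ c,\ bc,\ d\\
0\to1&1\\
1\to0&c,\ ac,\ bc,\ abc\\
1\to1&1,\ a,\ b,\ ab
\end{array}$$
Let $w$ be a walk of length $t$, with its steps numbered $0,\ldots,t-1$. Attach the subscript $s$ to every letter in the label of step $s$, call the result $g_s$, and put $f_w=g_0g_1\cdots g_{t-1}\in R$. Being at vertex 1 will mean that the factor $a_s$ can be supplied by $K_{s-1}$.

\textbf{Example:} For $t=3$, the walk $0\to1\to1\to0$ with labels $1,b,abc$ gives
$$f_w=b_1a_2b_2c_2=1\cdot d_1\cdot b_2c_2+a_1\cdot c_1\cdot b_2c_2\in K_0K_1K_2 .$$

\begin{lem}
If $w$ starts at 0, then $f_w\in U$. If in addition $w$ ends at 1, then $a_0f_w\in U$.
\end{lem}

\begin{proof}
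Put $U_s=K_0\cdots K_{s-1}$ and $f=g_0\cdots g_{s-1}$. We show by induction on $s$ that $f\in U_s$, and that $a_sf\in U_s$ if the walk is at 1 after $s$ steps. This is clear for $s=0$, and the case $s=t$ is the lemma.

If step $s$ leaves 0, then $g_s\in K_s$. If it goes from 0 to 1, then also $a_{s+1}g_s=a_{s+1}\in K_s$.

If step $s$ leaves 1, then $U_{s+1}$ contains $f\cdot(K_s+a_sK_s)$. The space $K_s+a_sK_s$ contains all eight square free monomials in $a_s,b_s,c_s$, so it contains $g_s$. It also contains
$$a_{s+1},\qquad a_{s+1}a_s,\qquad a_{s+1}b_s=d_s+a_sc_s,\qquad a_{s+1}a_sb_s=a_sd_s ,$$
and these are the values of $a_{s+1}g_s$ for the four loops at 1.
\end{proof}

\begin{lem}
$\dim U\geq1+\tau-2q$.
\end{lem}

\begin{proof}
There are $\tau$ closed walks of length $t$. Discard those which stay at 1 and use only the labels $a,b$, and those which stay at 1 and use only the labels $b,ab$. Each family has $q$ members and they have one in common, so $1+\tau-2q$ walks remain. We show that their $f_w$ are linearly independent elements of $U$.

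The cyclic shift of subscripts is an automorphism of $R$ preserving $U$, so to prove $f_w\in U$ we may rotate $w$. If $w$ visits 0, we start it there and apply Lemma 6. Otherwise $w$ consists of loops at 1, and one of them has label $1$ or $a$, because $w$ was not discarded. Make this loop the first step and replace it by the edge $0\to1$. The result is a walk $w'$ from 0 to 1, and $f_w$ equals $f_{w'}$ or $a_0f_{w'}$. So Lemma 6 applies again.

Now read the label $d$ as $ac$, and let $\mu_w$ be the square free monomial that $f_w$ becomes. It is a term of $f_w$, and every other term of $f_w$ has fewer factors $c_s$. So the $f_w$ are independent provided that $\mu_w$ determines $w$. The monomial determines the sequence of labels, and the edges leaving a given vertex have distinct labels. Thus it suffices to locate the closed walk at one moment. An edge whose label contains $c$ ends at 0, and an edge labelled $1$ or $ab$ ends at 1. If no such label occurs, then $w$ consists of loops labelled $a$ or $b$, and it stays at 0 because it was not discarded.
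\end{proof}

Lemmas 7, 5, 3 and 4, in that order, now give
$$1+\tau-2q\ \leq\ \dim U\ \leq\ \rank M(P_1,L_1)\ \leq\ \rank M(P,L)-2q\ \leq\ 1+\tau-2q .$$
Equality holds throughout. This proves Theorem 1 and Corollary 2, and it also gives the formula $\rank M(P,L)=1+\tau$ of Sastry and Sin.

\vspace{1cm}

\textsc{References:}\\

[1] O. Arslan, \emph{The dimensions of LU(3,q) codes}, arXiv:0802.0015.

[2] B. Bagchi, A.E. Brouwer, H.A. Wilbrink, \emph{Notes on binary codes related to the O(5,q) generalized quadrangle for odd q}, Geometriae Dedicata, vol. 39, 1991, pp. 339--355.

[3] D.B. Chandler, P. Sin, Q. Xiang, \emph{Incidence modules for symplectic spaces in characteristic two}, arXiv:0801.4392.

[4] J.-L. Kim, U. Peled, I. Perepelitsa, V. Pless, S. Friedland, \emph{Explicit construction of families of LDPC codes with no 4-cycles}, IEEE Trans. Inform. Theory, vol. 50, 2004, pp. 2378--2388.

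[5] N.S.N. Sastry, P. Sin, \emph{The code of a regular generalized quadrangle of even order}, in Group Representations: Cohomology, Group Actions and Topology, Proc. Symposia in Pure Mathematics, vol. 63, 1998, pp. 485--496.

[6] P. Sin, J. Sorci, Q. Xiang, \emph{Linear representations of finite geometries and associated LDPC codes}, arXiv:1908.06824.

[7] P. Sin, Q. Xiang, \emph{On the dimensions of certain LDPC codes based on q-regular bipartite graphs}, IEEE Trans. Inform. Theory, vol. 52, 2006, pp. 3735--3737.

\end{document}
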